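\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{defi}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\iR}{\mathbb{R}}
\newcommand{\dif}{\mathrm{d}}

\begin{document}
\begin{center}
{\bf\Large Entropy decay for non-local in time Fokker-Planck equations via a first contact argument}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7em}
\begin{abstract}
We give a short proof of the theorem of Kemppainen and Zacher on convergence to equilibrium for
non-local in time Fokker-Planck equations, for the same kernels, potentials and entropies and with
the same constants. General and power type entropies are treated by one argument: at the first time
where a suitable root of the entropy reaches a barrier, we replace this root by its tangent
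functional. The non-local time derivative then acts only on a linear functional of the solution, so
that no substitute for the chain rule is needed.
\end{abstract}

\section{Introduction and main result}
This note is concerned with the rate of convergence to equilibrium for the problem
\begin{equation}\label{FP}
\partial_t\big(k\ast[u-u_0]\big)=\nabla\cdot(\nabla u+u\nabla V),\quad t>0,\ x\in\iR^d,
\qquad u|_{t=0}=u_0.
\end{equation}
Here $u_0$ is a probability density and $(k\ast z)(t)=\int_0^t k(\sigma)z(t-\sigma)\,\dif\sigma$.
The kernel is of {\em type ${\cal PC}$}, that is, $k\in L^1_{loc}([0,\infty))$ is nonnegative and
nonincreasing and $k\ast l=1$ on $(0,\infty)$ for some $l\in L^1_{loc}([0,\infty))$. The model case
is $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$, $0<\alpha<1$, which gives the time-fractional equation. The
potential $V\in C^2(\iR^d)$ satisfies the Bakry-Emery condition
\begin{equation}\label{BE}
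\nabla^2V(x)\ge\lambda I,\quad x\in\iR^d,
\end{equation}
with some $\lambda>0$. In particular $e^{-V}$ is integrable, and
$u_\infty=e^{-V}/\int_{\iR^d}e^{-V}\dif x$ is a steady state of unit mass. The distance of a
probability density $f$ from $u_\infty$ is measured by a relative entropy
\[
H(f)=\int_{\iR^d}\phi\Big(\frac{f}{u_\infty}\Big)u_\infty\,\dif x
\]
with a convex generating function $\phi$. The main examples are $\phi(r)=r\log r-r+1$ and
\[
\phi_\beta(r)=r^\beta-1-\beta(r-1),\quad 1<\beta\le2.
\]

For the classical Fokker-Planck equation, \eqref{BE} implies
$H(u(t))\le e^{-2\lambda t}H(u_0)$, see \cite{AMTU,J}. In the non-local case the role of
$e^{-\mu t}$ is taken by the {\em relaxation function} $s_\mu$, the solution of
\begin{equation}\label{volterra}
s_\mu+\mu\,l\ast s_\mu=1\quad\mbox{on }[0,\infty).
\end{equation}
The result we prove is due to Kemppainen and Zacher \cite[Theorem 1.1]{KZ}. As in their paper, it is
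an a priori estimate for sufficiently smooth solutions; Section \ref{SecSmooth} states what is used
of this assumption.

\begin{theorem}\label{main}
Suppose that $k$ is of type ${\cal PC}$, that $V\in C^2(\iR^d)$ satisfies \eqref{BE}, and that $u$
is a positive, sufficiently smooth solution of \eqref{FP} whose initial datum $u_0$ is a probability
density.

{\bf Part A (general entropy)} If $\phi$ is admissible (Definition \ref{adm}) and $H(u_0)<\infty$,
then for all $t>0$
\begin{equation}\label{A}
H(u(t))\le s_{2\lambda}(t)H(u_0),\qquad
\|u(t)-u_\infty\|_{L^1(\iR^d)}^2\le\frac{2}{\phi''(1)}\,s_{2\lambda}(t)H(u_0).
\end{equation}
In particular, $u(t)\to u_\infty$ in $L^1(\iR^d)$ as $t\to\infty$ whenever the Laplace transform of
$k$ satisfies
\begin{equation}\label{LT}
\lim_{\zeta\to0+}\frac{1}{\zeta\hat k(\zeta)}=\infty.
\end{equation}

{\bf Part B (power type entropy)} If $\phi=\phi_\beta$ with $\beta\in(1,2]$ and $H(u_0)<\infty$,
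then for all $t>0$
\begin{equation}\label{B}
H(u(t))\le s_{2\lambda/\beta}(t)^\beta H(u_0),\qquad
\|u(t)-u_\infty\|_{L^1(\iR^d)}^2\le\frac{2}{\beta(\beta-1)}\,s_{2\lambda/\beta}(t)^\beta H(u_0).
\end{equation}
\end{theorem}

In the time-fractional case $s_\mu(t)=O(t^{-\alpha})$, so the $L^1$ distance is $O(t^{-\alpha/2})$
in Part A and $O(t^{-\alpha\beta/2})$ in Part B.

The proof in \cite{KZ}, the only earlier one known to us, follows the energy method of Vergara and
Zacher \cite{VZ}; see \cite{I,K} for recent developments of that method. It derives an
integro-differential inequality for the entropy from the {\em fundamental identity}, a chain rule
with remainder terms for $\partial_t(k\ast\cdot)$. In Part B the remainder terms and the term
containing $u_0$ are estimated separately, and the identity is applied a second time to reassemble
them. A prefactor is then removed by regularization \cite[Lemma 2.1]{KZ}, and a comparison principle
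from \cite{VZ} concludes the argument.

Our proof has none of these steps, because the entropy is never differentiated in time. It rests on
two elementary facts, each proved below in a few lines. The non-local derivative of a function is
nonnegative at a time where the function exceeds all its earlier values (Lemma \ref{extremum}), and
$H$, respectively $H^{1/\beta}$, lies above its tangents (Lemma \ref{tangent}). The entropy estimate
then follows by testing the equation at a single time. We take from the literature only the convex
Sobolev and Csisz\'ar-Kullback-Pinsker inequalities and the basic properties of $l$ and $s_\mu$, all
of which are quoted in \cite{KZ} as well.

Both facts have predecessors. Lemma \ref{extremum} is a version, for merely continuous functions, of
the extremum principle of Luchko \cite{L}; see \cite{LY} for general kernels. Lemma \ref{tangent} is
equivalent, for $\phi=\phi_\beta$, to \cite[Lemma 3.1 and Remark 3.1]{KZ}. The use of H\"older's
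inequality is taken from there, and the second derivative of $\phi_\beta^{1/\beta}$ occurs within the
case analysis of \cite[Lemma 3.2]{KZ}; reading that lemma as the convexity of $\phi_\beta^{1/\beta}$
makes the case analysis unnecessary. A closely related convexity property was proved by Lata\l a and
Oleszkiewicz \cite{LO}. Convex Lyapunov functions and first contact arguments are familiar for
fractional ordinary differential equations \cite{CTT,G}, and the tangent inequality for a Hilbert
norm, which corresponds to $\beta=2$, is combined with the Caputo derivative in \cite[Section 2]{I}.

Section 2 contains the preliminaries and Section 3 the proof of Theorem \ref{main}. Section 4, which
is not needed for the proof, comments on the time-discrete equation and on mild solutions.

\section{Preliminaries}

\subsection{Kernels and relaxation functions}
We write
\[
Dz=\partial_t\big(k\ast[z-z(0)]\big)
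\]
and denote by ${\cal D}_T$ the space of all $z\in C([0,T])$ for which $Dz$ exists and is continuous
on $(0,T]$. The operator $D$ is linear and vanishes on constants.

For $k$ of type ${\cal PC}$ and $\mu>0$, it is classical that $l\ge0$ and that $s_\mu$ is
continuous, nonnegative and nonincreasing with $s_\mu(0)=1$, see \cite{CN} and \cite[Chapter 4]{P}.
Convolving \eqref{volterra} with $k$ gives $k\ast[s_\mu-1]=-\mu\,(1\ast s_\mu)$. Hence
$s_\mu\in{\cal D}_T$ for all $T>0$, and
\begin{equation}\label{relax}
Ds_\mu=-\mu s_\mu.
\end{equation}
By monotonicity, \eqref{volterra} also gives $s_\mu\le(1+\mu\,(1\ast l))^{-1}$. Since
$\hat l(\zeta)=1/(\zeta\hat k(\zeta))$, condition \eqref{LT} says that
$\int_0^\infty l\,\dif t=\infty$, and so it implies $s_\mu(t)\to0$ as $t\to\infty$.

\subsection{An extremum principle for the operator $D$}

\begin{lemma}\label{extremum}
Let $T>0$ and $z\in{\cal D}_T$. If $z(t)<z(T)$ for all $t\in[0,T)$, then $Dz(T)\ge0$.
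\end{lemma}
{\em Proof.} We may assume that $z(0)=0$ and extend $z$ by zero to $t<0$. For $h>0$ let $t_h$ be a
maximum point in $[0,T]$ of the $C^1$ function $z_h(t)=\frac1h\int_{t-h}^tz(\sigma)\,\dif\sigma$. As
$h\to0$ we have $z_h\to z$ uniformly, and thus $t_h\to T$. Since $k$ is nonincreasing, the set
$\{\sigma\in(0,t_h):k(\sigma)>c\}$ is an interval with endpoints $0$ and $\sigma_c\in[0,t_h]$.
Writing $k=\int_0^\infty{\bf 1}_{\{k>c\}}\,\dif c$ and using Fubini's theorem we get
\[
(k\ast z_h')(t_h)=\int_0^\infty\big[z_h(t_h)-z_h(t_h-\sigma_c)\big]\,\dif c\ge0.
\]
For small $h$ the left-hand side equals $\frac1h\big[(k\ast z)(t_h)-(k\ast z)(t_h-h)\big]$. This is
the mean of $Dz$ over $[t_h-h,t_h]$, which tends to $Dz(T)$. \hfill$\square$

\subsection{Admissible entropies and two classical inequalities}

\begin{defi}\label{adm}
A function $\phi\in C([0,\infty))\cap C^4((0,\infty))$ is admissible if $\phi(1)=0$,
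$\phi''\not\equiv0$, and $\phi''\ge0$ and $(\phi''')^2\le\frac12\phi''\phi^{(4)}$ on $(0,\infty)$.
\end{defi}

This class comes from \cite{AMTU} and contains both examples from the introduction. By Jensen's
inequality, $H\ge0$ on probability densities. For admissible $\phi$ and a positive probability
density $f$ one has the Csisz\'ar-Kullback-Pinsker inequality \cite[Section 2.2]{AMTU}
\begin{equation}\label{CKP}
\|f-u_\infty\|_{L^1(\iR^d)}^2\le\frac{2}{\phi''(1)}\,H(f).
\end{equation}
If in addition $f\in C^1(\iR^d)$, then \eqref{BE} yields the convex Sobolev inequality
(\cite{AMTU}, \cite[Corollary 2.1]{J})
\begin{equation}\label{CSI}
2\lambda H(f)\le I(f):=\int_{\iR^d}\phi''\Big(\frac f{u_\infty}\Big)
\Big|\nabla\frac f{u_\infty}\Big|^2u_\infty\,\dif x.
\end{equation}

\subsection{Sufficiently smooth solutions}\label{SecSmooth}
With $v=u/u_\infty$, the equation in \eqref{FP} reads $Du=\nabla\cdot(u_\infty\nabla v)$. In
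\cite{KZ}, a solution is called sufficiently smooth if its regularity and its behaviour for large
$|x|$ justify the formal calculations, in particular the interchange of $D$ with spatial integrals
and integration by parts. We use this in the following form.
\begin{itemize}
\item[{\bf(S)}] The function $t\mapsto H(u(t))$ is continuous on $[0,\infty)$. For each $T>0$ we
have $u(T)\in C^1(\iR^d)$, and for the two time-independent test functions $\eta=1$ and
$\eta=\phi'(v(T))$ the function $m_\eta(t)=\int_{\iR^d}\eta\,u(t)\,\dif x$ belongs to ${\cal D}_T$
and satisfies
\begin{equation}\label{tested}
Dm_\eta(T)=-\int_{\iR^d}\nabla\eta\cdot\nabla v(T)\,u_\infty\,\dif x.
\end{equation}
\end{itemize}
For $\eta=\phi'(v(T))$ the right-hand side of \eqref{tested} is $-I(u(T))$. For $\eta=1$ we obtain
$k\ast[m_1-1]=0$, and convolving with $l$ shows that $m_1=1$. Thus every $u(t)$ is a probability
density.

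\section{Proof of Theorem \ref{main}}
We set $p=1$ in Part A and $p=\beta$ in Part B, and in both cases
\[
N(f)=H(f)^{1/p},\qquad \mu=\frac{2\lambda}{p}.
\]
The entropy estimates in \eqref{A} and \eqref{B} then take the common form
\begin{equation}\label{goal}
N(u(t))\le s_\mu(t)N(u_0),\quad t>0.
\end{equation}

\subsection{The tangent inequality}

\begin{lemma}\label{tangent}
Let $f,g$ be probability densities of finite entropy with $f>0$ and $N(f)>0$. Then, provided the
integral exists,
\[
N(f)+\frac1p\,N(f)^{1-p}\int_{\iR^d}\phi'\Big(\frac f{u_\infty}\Big)(g-f)\,\dif x\le N(g).
\]
\end{lemma}
{\em Proof.} For $p=1$, put $r=f/u_\infty$ and $\rho=g/u_\infty$ in
$\phi(r)+\phi'(r)(\rho-r)\le\phi(\rho)$ and integrate against $u_\infty\,\dif x$.

Now let $p=\beta$, $\phi=\phi_\beta$ and $\psi=\phi^{1/\beta}$. For $0<r\ne1$,
\begin{align*}
\psi''(r)&=(\beta-1)\,\phi(r)^{\frac1\beta-2}\,r^{\beta-2}
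\Big[\phi(r)-r^{2-\beta}(r^{\beta-1}-1)^2\Big]\\
&=(\beta-1)\,\phi(r)^{\frac1\beta-2}\,r^{\beta-2}\Big[1+(2-\beta)(r-1)-r^{2-\beta}\Big]\ge0,
\end{align*}
by Bernoulli's inequality, as $0\le2-\beta<1$. Since $\psi$ is continuous and has its minimum at the
excluded point $r=1$, it is convex on all of $[0,\infty)$. Multiplying
$\psi'(r)(\rho-r)\le\psi(\rho)-\psi(r)$ by $\beta\psi(r)^{\beta-1}$ we obtain
\[
\phi'(r)(\rho-r)\le\beta\,\psi(r)^{\beta-1}\big(\psi(\rho)-\psi(r)\big),\quad r>0,\ \rho\ge0,
\]
where for $r=1$ both sides vanish. Substitute and integrate as before. By H\"older's inequality, the
integral of the right-hand side is at most $\beta N(f)^{\beta-1}\big(N(g)-N(f)\big)$.
\hfill$\square$

\subsection{Parts A and B - the first contact time}
Fix $\varepsilon>0$ and consider the barrier
\[
b(t)=s_\mu(t)N(u_0)+\varepsilon>0.
\]
We claim that $N(u(t))<b(t)$ for all $t\ge0$. This holds at $t=0$. If the claim fails, there is by
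continuity a first time $T>0$ with $N(u(T))=b(T)$. We evaluate the tangent of $N$ at $u(T)$ along
the solution, that is, we set
\[
a(t)=b(T)+\frac1p\,b(T)^{1-p}\int_{\iR^d}\phi'(v(T))\big(u(t)-u(T)\big)\,\dif x,\quad 0\le t\le T.
\]
Then $a\in{\cal D}_T$ by (S), and $a(T)=b(T)$. For $t<T$, Lemma \ref{tangent} gives
$a(t)\le N(u(t))<b(t)$. Lemma \ref{extremum}, applied to $a-b$, therefore shows that
$Da(T)\ge Db(T)$. On the other hand, by \eqref{tested}, \eqref{CSI}, the relation $H(u(T))=b(T)^p$
and \eqref{relax},
\[
Da(T)=-\frac1p\,b(T)^{1-p}I(u(T))\le-\mu\,b(T)<-\mu\big(b(T)-\varepsilon\big)=Db(T).
\]
This contradiction proves the claim, and \eqref{goal} follows by letting $\varepsilon\to0$.

The $L^1$ estimates in \eqref{A} and \eqref{B} follow from \eqref{goal} and \eqref{CKP}, since
$\phi_\beta''(1)=\beta(\beta-1)$. Finally, \eqref{LT} implies $s_{2\lambda}(t)\to0$ by Section 2.1,
and hence $u(t)\to u_\infty$ in $L^1(\iR^d)$. Theorem \ref{main} is proved. \hfill$\square$

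\section{Time-discrete equation and mild solutions}
We keep the notation $p$, $N$ and $\mu$ of Section 3.

\begin{remark}{\em
Let $u_n$, $n\ge1$, be positive, sufficiently smooth probability densities solving the implicit
scheme $u_n-u_{n-1}=\tau\,\nabla\cdot(\nabla u_n+u_n\nabla V)$ with $\tau>0$. If $N(u_n)>0$, then
Lemma \ref{tangent}, integration by parts and \eqref{CSI} give
\[
N(u_{n-1})\ge N(u_n)+\frac\tau p\,N(u_n)^{1-p}I(u_n)\ge(1+\mu\tau)N(u_n).
\]
The resulting inequality is trivial if $N(u_n)=0$. Thus $H(u_n)\le(1+2\lambda\tau/p)^{-pn}H(u_0)$,
which for $p=\beta$ is the entropy estimate of \cite[Theorem 6.1]{KZ}.
}\end{remark}

\begin{remark}{\em
At the price of quoting more theory, one obtains \eqref{goal} for mild solutions without assuming
(S). Let $(P_\tau)_{\tau\ge0}$ be the classical Fokker-Planck semigroup on $L^1(\iR^d)$, so that
$N(P_\tau u_0)\le e^{-\mu\tau}N(u_0)$ by \cite{AMTU}. By Pr\"uss' subordination principle
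\cite[Chapter 4]{P}, which is mentioned in \cite{KZ} in connection with well-posedness, the mild
solution of \eqref{FP} is $u(t)=\int P_\tau u_0\,\pi_t(\dif\tau)$. Here $\pi_t$ is the probability
measure on $[0,\infty)$ with $\int e^{-\nu\tau}\pi_t(\dif\tau)=s_\nu(t)$ for all $\nu\ge0$. Apply
Jensen's inequality to $\phi$ in Part A. In Part B apply it to the convex function
$\phi_\beta^{1/\beta}$ and then use Minkowski's integral inequality. In both cases
\[
N(u(t))\le\int N(P_\tau u_0)\,\pi_t(\dif\tau)\le s_\mu(t)N(u_0)
\]
for every probability density $u_0$ of finite entropy.
}\end{remark}

\end{document}
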